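# A short proof of the sharp martingale inequalities under predictable subordination

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Emilio recently proved sharp $L^p$ inequalities for Hilbert-space-valued martingales under comparisons of their predictable brackets. We give a short proof of both of his main theorems, including sharpness and strictness. The bound with Burkholder's constant follows from one application of optional stopping. The bound with Davis's constant follows by integrating over scales the inequality $\mathbb E\exp(-|X_t|-|Y_t|^2/2)\ge 1-\mathbb E|X_t|$. No Hessian estimate, mollification or finite-dimensional approximation is needed.

## 1. Introduction

Martingales are càdlàg, the filtration satisfies the usual conditions, and $X,Y$ take values in a real separable Hilbert space. Write $X=X_0+X^c+X^d$ for the decomposition into continuous and purely discontinuous parts, and call $X$ purely discontinuous if $X^c=0$. The scalar quadratic variation $[X]$ and its predictable compensator $\langle X\rangle$ start at $0$. Whenever $\langle M\rangle$ appears in a hypothesis, $M-M_0$ is assumed to be locally square integrable.

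For real semimartingales, $dU\le dV$ means that $V-U$ is nondecreasing. Put $\|X\|_p=\sup_t\|X_t\|_{L^p}$ and $p'=p/(p-1)$. For $1<p\le2$, let $z_p$ be the largest positive zero of the parabolic cylinder function $D_p$.

**Theorem A** (D'Emilio [6]). *Let $X,Y$ be martingales with $|Y_0|\le|X_0|$.*

* **(A1)** *If $2\le p<\infty$, $Y$ is continuous and $d\langle Y\rangle\le d\langle X\rangle$, then $\|Y\|_p\le(p-1)\|X\|_p$.*
* **(A2)** *If $1<p\le2$ and $d\langle Y\rangle\le d\langle X^c\rangle$, then $\|Y\|_p\le(p-1)^{-1}\|X\|_p$.*

*Both constants are sharp.*

**Theorem B** (D'Emilio [6]). *Let $X,Y$ be martingales with $|Y_0|\le|X_0|$.*

* **(B1)** *If $2\le p<\infty$, $Y$ is continuous and $d\langle Y\rangle\le d\langle X^d\rangle$, then $\|Y\|_p\le z_{p'}^{-1}\|X\|_p$.*
* **(B2)** *If $1<p\le2$, $Y$ is purely discontinuous and $d\langle Y\rangle\le d\langle X^c\rangle$, then $\|Y\|_p\le z_p^{-1}\|X\|_p$.*

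*Both constants are sharp. Both inequalities are strict if $p\ne2$ and $0<\|X\|_p<\infty$.*

### Previous work

Under the pathwise hypothesis $d[Y]\le d[X]$, the constants of Theorem A are due to Burkholder [3, 4] and Wang [15]. Osękowski [12] weakened this to other pathwise hypotheses. The constant $z_p^{-1}$ comes from Davis's inequality for Brownian stopping times [5]. It also appears in Osękowski's work on orthogonal martingales [13].

To my knowledge, the only previous proof of Theorems A and B is that of [6]. It reduces to finite dimension and applies Itô's formula to mollified Bellman functions. It then balances a Hessian estimate against a finite-difference estimate through the compensator of the jump measure. For Theorem A, the Hessian estimate is quoted from [15]. For Theorem B, the Bellman function is glued from two pieces. Its majorization property and several inequalities for $D_p$ are quoted from [13], and the Hessian and concavity estimates are checked on each piece. Sharpness rests on the known continuous case, on Davis's theorem and on the parabolic Azéma martingale [7].

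### What is new

The contribution of this paper is a simpler proof of the same statements.

1. We deduce (B2) from the fact that $e^{-|X|-|Y|^2/2}+|X|$ is a submartingale (Lemma 1). This statement does not involve $p$, and its proof uses Itô's formula only for the square and the exponential. After integration over scales, one formula works on the whole quadrant, and the majorization is a tangent-line inequality. The function $D_p$ is needed only to name the constant.
2. We prove (A1) by optional stopping, without separating the jumps of $X$ from its continuous part.
3. We verify sharpness directly on two explicit examples. No sharp inequality or Bellman estimate from the works above is assumed.

Several ideas are borrowed. Integration over scales is Osękowski's integration method [11, 12]. The representation (3) of Burkholder's function is known from those papers and from Baernstein and Montgomery-Smith [2], and (4) is Burkholder's elementary inequality. The variable $|Y|^2$ and a Laplace integral for $D_{p-2}$ appear in a concavity lemma of [6]. The duality in Section 5 is that of [6], and we include a full proof.

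## 2. Standard facts and the case $p=2$

We use only textbook stochastic calculus [8, 9]. In particular, for a Hilbert-space-valued local martingale $M$,
$$
|M|^2=|M_0|^2+2\int (M_-,dM)+[M],\qquad [M]=\langle M^c\rangle+\sum|\Delta M|^2. \tag{1}
$$
The integral is a real local martingale, and it is purely discontinuous if $M$ is. Hence $|M|^2-|M_0|^2-\langle M\rangle$ is a local martingale whenever $\langle M\rangle$ is defined. Formula (1) also holds for a real semimartingale $M$, with $M^c$ its continuous local martingale part.

For $p=2$ all four constants equal $1$, because $D_2(s)=(s^2-1)e^{-s^2/4}$. Each of the four hypotheses gives
$$
\mathbb E|Y_t|^2=\mathbb E|Y_0|^2+\mathbb E\langle Y\rangle_t\le \mathbb E|X_0|^2+\mathbb E[X]_t=\mathbb E|X_t|^2 .
$$
For equality, take each of $X,Y$ to be a standard Brownian motion or a compensated Poisson process of rate one, as the hypothesis requires, stopped at time $1$.

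From now on $p\neq2$ and $\|X\|_p<\infty$.

## 3. Proof of (A1)

Let $p>2$. Stopping $Y$ when $|Y-Y_0|$ reaches $n$ preserves the hypotheses. By Fatou's lemma we may therefore assume $\|Y\|_p<\infty$. Both martingales are then bounded in $L^2$, so $|Y|^2-|X|^2$ is a supermartingale.

Put $S=|X|+|Y|$ and fix $\lambda>0$. Since $|Y|$ is a submartingale,
$$
U=(S-\lambda)(|Y|-|X|-\lambda)=|Y|^2-|X|^2-2\lambda|Y|+\lambda^2
$$
is a supermartingale. If $S_t\le\lambda$, both factors are nonpositive, so $U_t\ge0$.

Let $\tau=\inf\{t:S_t>\lambda\}$. On $\{\tau<\infty\}$ we have $U_\tau\le0$. Indeed, the first factor is nonnegative by right continuity. The second is nonpositive, because $|Y_\tau|\le\lambda$ if $\tau>0$ (as $Y$ is continuous) and $|Y_0|\le|X_0|$ if $\tau=0$. Since $\{S_t>\lambda\}\subset\{\tau\le t\}$, optional stopping gives
$$
\mathbb E\,U_t\mathbf 1_{\{S_t>\lambda\}}\le \mathbb E\,U_t\mathbf 1_{\{\tau\le t\}}\le \mathbb E\,U_\tau\mathbf 1_{\{\tau\le t\}}\le0. \tag{2}
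$$

For $x,y\ge0$,
$$
\int_0^{x+y}(x+y-\lambda)(y-x-\lambda)\lambda^{p-3}\,d\lambda=\frac{2\,(y-(p-1)x)(x+y)^{p-1}}{p(p-1)(p-2)}. \tag{3}
$$
Integrate (2) against $\lambda^{p-3}d\lambda$. Fubini's theorem applies since $S_t\in L^p$, and yields
$$
\mathbb E\big[(|Y_t|-(p-1)|X_t|)S_t^{p-1}\big]\le0 .
$$
So (A1) follows from the pointwise inequality
$$
y^p-v^p\le p\,(y-v)\,m^{p-1},\qquad\text{where } v=(p-1)x,\quad m=\frac{x+y}{p'}=v+\frac{y-v}{p'}. \tag{4}
$$

To prove (4), write $y^p-v^p=p(y-v)\mu^{p-1}$, where $\mu$ is the $L^{p-1}(0,1)$ norm of $r\mapsto v+r(y-v)$. If $y\le v$, Jensen's inequality gives $\mu\ge (y+v)/2\ge m$. If $y\ge v$, Minkowski's inequality gives $\mu\le v+(y-v)p^{-1/(p-1)}\le m$, since $(1-1/p)^{p-1}\ge1/p$ by Bernoulli's inequality. In both cases (4) holds. ∎

## 4. Proof of (B2), with strictness

Let $1<p<2$, and let $X,Y$ satisfy the hypotheses of (B2). For $x,y\ge0$ put
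$$
\psi(x,y)=e^{-x-y^2/2}-1+x .
$$
This function decreases in $y$. From $e^{-u}\ge1-u$ and $e^{-x}\le\min(1,1-x+x^2)$ we get
$$
-\min(1,y^2)\le\psi(x,y)\le\min(x,x^2). \tag{5}
$$
Also $\psi(x,x)>0$ for $x>0$. This is clear for $x\geq1$, and for $x<1$ it follows from $\log(1-x)<-x-x^2/2$.

### 4.1. The exponential submartingale

**Lemma 1.** *The process $\psi(|X|,|Y|)$ is a submartingale with nonnegative initial value.*

*Proof.* The initial value is nonnegative because $|Y_0|\le|X_0|$.

The submartingale $R=|X|$ is the sum of a local martingale and a nondecreasing process. Expand both sides of $R^2=|X|^2$ by (1). Since $|\Delta R|\le|\Delta X|$,
$$
2R_-\,dR+d\langle R^c\rangle\ \ge\ 2(X_-,dX)+d\langle X^c\rangle\ \ge\ 2(X_-,dX)+d\langle Y\rangle. \tag{6}
$$

Let $V=R+|Y|^2/2$ and $K=e^{-V_-}$. As $Y$ is purely discontinuous, (1) shows that $V^c=R^c$. In Itô's formula for $e^{-V}$ the jump terms $K(e^{-\Delta V}-1+\Delta V)$ are nonnegative, so
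$$
d(e^{-V})\ge-K\,dV+\tfrac12K\,d\langle R^c\rangle .
$$
Together with (6), this gives
$$
\begin{aligned}
d(R+e^{-V})&\ge(1-K)\,dR+\tfrac12K\big(d\langle R^c\rangle-d|Y|^2\big)\\
&\ge\big(1-K(1+R_-)\big)\,dR+K\,(X_-,dX)+\tfrac12K\,d\big(\langle Y\rangle-|Y|^2\big).
\end{aligned}
$$
The coefficient of $dR$ lies in $[0,1]$, because $e^{V}\ge1+R$. The other two terms are differentials of local martingales.

Thus $\psi(|X|,|Y|)=R+e^{-V}-1$ is a local martingale plus a nondecreasing process. Its absolute value is at most $1+|X|$, so its values at stopping times bounded by a fixed $t$ are uniformly integrable. It is therefore a submartingale. ∎

### 4.2. Integration over scales

Define
$$
G(x,y)=\int_0^\infty\psi(\lambda x,\lambda y)\,\frac{d\lambda}{\lambda^{p+1}},\qquad h(s)=G(s,1).
$$
By (5), the integrals of the positive and negative parts are at most $Cx^p$ and $Cy^p$ respectively, with $C$ depending only on $p$. The function $G$ is continuous, homogeneous of degree $p$ and decreasing in $y$.

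**Lemma 2.** *The function $h$ has exactly one zero $z$ in $[0,\infty)$, and $0<z<1$. The value $G(x,y)$ has the sign of $x-zy$. For some $\kappa>0$,*
$$
G(x,y)\le\kappa\,(x^p-z^py^p),\qquad\text{with equality only if }x=zy. \tag{7}
$$
*Moreover, $z=z_p$.*

*Proof.* We have $h(0)<0<h(1)$, because $\psi(0,\lambda)<0<\psi(\lambda,\lambda)$. For $s>0$, differentiate and substitute $u=\lambda s$ to get
$$
\frac{h'(s)}{s^{p-1}}=\int_0^\infty\big(1-e^{-u-u^2/(2s^2)}\big)\,\frac{du}{u^p}.
$$
The right side is positive and strictly decreasing in $s$. So $h(s)$ is a strictly increasing, strictly concave function of $s^p$. It has a unique zero $z\in(0,1)$ and lies below its tangent there:
$$
h(s)\le\kappa(s^p-z^p),\qquad\text{strictly if }s\neq z .
$$
By homogeneity, this proves (7) and the sign claim for $y>0$. For $y=0$, note that $G(1,0)>0$ and that $G(1,0)=\lim_{s\to\infty}h(s)/s^p<\kappa$ by strict concavity.

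It remains to identify $z$. The function $D_\nu(s)$ is entire in $\nu$, and for $\operatorname{Re}\nu<0$ it has the standard representation [10, (12.5.1)]
$$
\Gamma(-\nu)e^{s^2/4}D_\nu(s)=\int_0^\infty e^{-\lambda s-\lambda^2/2}\,\frac{d\lambda}{\lambda^{\nu+1}} .
$$
The right side equals
$$
\int_0^1\psi(\lambda s,\lambda)\,\frac{d\lambda}{\lambda^{\nu+1}}+\int_1^\infty e^{-\lambda s-\lambda^2/2}\,\frac{d\lambda}{\lambda^{\nu+1}}+\frac s{\nu-1}-\frac1\nu ,
$$
which is analytic on $\{\operatorname{Re}\nu<2\}\setminus\{0,1\}$. At $\nu=p$ the last two terms add up to $\int_1^\infty(\lambda s-1)\lambda^{-p-1}d\lambda$. Hence $h(s)=\Gamma(-p)e^{s^2/4}D_p(s)$, and $z=z_p$. ∎

Lemma 1, applied to $(\lambda X,\lambda Y)$, gives $\mathbb E\,\psi(\lambda|X_t|,\lambda|Y_t|)\ge0$. Integrate this against $\lambda^{-p-1}d\lambda$. Fubini's theorem applies because the positive part has integral at most $C\,\mathbb E|X_t|^p<\infty$. By (7),
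$$
0\le \mathbb E\,G(|X_t|,|Y_t|)\le\kappa\big(\mathbb E|X_t|^p-z^p\,\mathbb E|Y_t|^p\big). \tag{8}
$$
This proves (B2). ∎

### 4.3. Strictness

Suppose that $z\|Y\|_p=\|X\|_p<\infty$. We show that $X=0$.

By Lemma 1 and Fubini's theorem, $M=G(|X|,|Y|)$ is a submartingale. By Doob's inequality it is dominated by an integrable variable. So (8) holds at $t=\infty$, where its right side is $0$. The equality case of (7) gives $|X_\infty|=z|Y_\infty|$, and hence $M_\infty=0$. Therefore $M_t\le0$, that is, $|X_t|\le z|Y_t|$ for all $t$. Since $z<1$ and $|Y_0|\le|X_0|$, it follows that $X_0=Y_0=0$.

By (1), along a localizing sequence of bounded stopping times $\sigma$,
$$
\mathbb E|Y_\sigma|^2=\mathbb E\langle Y\rangle_\sigma\le \mathbb E[X]_\sigma=\mathbb E|X_\sigma|^2\le z^2\,\mathbb E|Y_\sigma|^2<\infty .
$$
Thus $Y=0$, and so $X=0$. ∎

## 5. Duality: (A2) and (B1)

Write $M^w=M-M_0$ for the whole increment of $M$. For $i,j\in\{c,d,w\}$, call two martingales $(X,Y)$ an *$(i,j)$-pair* if
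$$
|Y_0|\le|X_0|,\qquad Y=Y_0+Y^j,\qquad d\langle Y\rangle\le d\langle X^i\rangle .
$$
The statements (A1), (A2), (B1) and (B2) concern pairs of types $(w,c)$, $(c,w)$, $(d,c)$ and $(c,d)$ respectively. Let $C_{ij}(p)\in[0,\infty]$ be the best constant in $\|Y\|_p\le C\|X\|_p$ for $(i,j)$-pairs.

**Lemma 3.** $C_{ij}(p)=C_{ji}(p')$.

*Proof.* By symmetry it suffices to prove $C_{ij}(p)\le C_{ji}(p')$ when the right side is finite. Let $(X,Y)$ be an $(i,j)$-pair. Let $Z$ be an $L^{p'}$-bounded martingale such that $Z^j$ is locally square integrable.

Let $\xi,\zeta,\gamma$ be predictable densities of $\langle X^i\rangle$, $\langle Z^j\rangle$, $\langle Y,Z^j\rangle$ with respect to $\langle X^i\rangle+\langle Z^j\rangle$. The Kunita–Watanabe inequality and $d\langle Y\rangle\le d\langle X^i\rangle$ show that $\gamma$ exists and that $\gamma^2\le\xi\zeta$. With the convention $0/0=0$, put
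$$
W=\frac{(Y_0,Z_0)}{|X_0|^2}X_0+\int\frac\gamma\xi\,dX^i .
$$
Then $|W_0|\le|Z_0|$, $W=W_0+W^i$ and $d\langle W\rangle\le d\langle Z^j\rangle$. So $(Z,W)$ becomes a $(j,i)$-pair when $W$ is stopped along a localizing sequence. The resulting uniform $L^{p'}$ bound shows that $W$ is itself a martingale, with $\|W\|_{p'}\le C_{ji}(p')\|Z\|_{p'}$.

The brackets $[Y,Z]=[Y,Z^j]$ and $[X,W]=\int(\gamma/\xi)\,d[X^i]$ have the same compensator, and $(Y_0,Z_0)=(X_0,W_0)$. By the polarized form of (1), the difference of inner products $(Y_t,Z_t)-(X_t,W_t)$ is a local martingale starting at $0$.

Now let $Z$ be bounded. The values of this local martingale at stopping times bounded by $t$ are uniformly integrable, because $Y$ is a martingale and $\sup|X|\cdot\sup|W|\in L^1$ by Doob's inequality. Hence
$$
\mathbb E(Y_t,Z_t)=\mathbb E(X_t,W_t)\le\|X\|_p\|W\|_{p'}\le C_{ji}(p')\|X\|_p\|Z\|_{p'}. \tag{9}
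$$
Taking the supremum over bounded martingales $Z$ with $\|Z\|_{p'}\le1$ proves the lemma. ∎

Thus (A1) implies (A2), and (B2) implies (B1).

For strictness in (B1), let $p>2$ and $0<\|X\|_p<\infty$. We may assume $Y\neq0$, and we now know that $\|Y\|_p<\infty$. Apply the construction with $(i,j)=(d,c)$ to
$$
Z_t=\mathbb E\big[\,|Y_\infty|^{p-2}Y_\infty\mid\mathcal F_t\big].
$$
This is allowed because $Z^c$ is continuous, hence locally square integrable. Since $\sup|Y|\cdot\sup|Z|\in L^1$, the chain (9) holds for this $Z$, also at $t=\infty$. Its last inequality, with constant $z_{p'}^{-1}$, is strict by Section 4.3. Therefore
$$
\|Y\|_p^p<z_{p'}^{-1}\|X\|_p\|Y\|_p^{p-1},
$$
as required.

## 6. Sharpness

By Lemma 3 it suffices to treat (A1) and (B2). Both examples are real valued. Let $B$ be a standard Brownian motion.

### 6.1. The constant in (A1)

This is a Brownian form of Burkholder's example [3], analysed with an Azéma–Yor martingale [1]. Let $p>2$, let $L$ be the local time of $B$ at $0$, and put $S=1+L$. By Tanaka's formula, $\beta=|B|-L$ is a Brownian motion. For $0<a<1/p$ let
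$$
\tau=\inf\{t:|B_t|=aS_t\},\qquad M=S^p-pS^{p-1}|B| .
$$
Since $|B|\,dL=0$, we have $dM=-pS^{p-1}d\beta$. So $M$ is a local martingale with $M_0=1$. On $[0,\tau]$,
$$
(1-pa)S^p\le M\le S^p .
$$
By the lower bound, the stopped process $M^\tau$ is a positive supermartingale and $\mathbb E S_\tau^p<\infty$. In particular $\tau<\infty$, as $L_\infty=\infty$. By the upper bound, $M^\tau$ is dominated by an integrable variable, so $(1-pa)\,\mathbb ES_\tau^p=\mathbb EM_\tau=1$.

The martingales $X=B^\tau$ and $Y=\beta^\tau$ are continuous, start at $0$ and have the same bracket. Moreover $|X|\le aS_\tau$ and $|Y_\tau|\ge(1-a)S_\tau-1$. Hence
$$
\frac{\|Y\|_p}{\|X\|_p}\ge\frac{1-a-(1-pa)^{1/p}}{a}\longrightarrow p-1\qquad\text{as }a\uparrow1/p .
$$

### 6.2. The constant in (B2)

We stop at a square-root boundary, as in [5, 14]. The jump martingale below is an explicit piece of the parabolic martingale used in [6].

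Let $1<p<2$, and let $N$ be a Poisson process with intensity $1/(4(1+t))$, independent of $B$. For $s\le t$,
$$
\mathbb E(-1)^{N_t-N_s}=\sqrt{(1+s)/(1+t)} .
$$
So $\sqrt{1+t}\,(-1)^{N_t}$ is a martingale in the joint filtration. It has finite variation on bounded intervals, so it is purely discontinuous. Its square is $1+t$, so its predictable bracket is $t$.

For $z<a<1$ let $\tau=\inf\{t:1+B_t=a\sqrt{1+t}\}$. This time is finite, since it precedes the first zero of $1+B$. Put
$$
X_t=1+B_{t\wedge\tau},\qquad Y_t=\sqrt{1+t\wedge\tau}\;(-1)^{N_{t\wedge\tau}} .
$$
This pair satisfies the hypotheses of (B2). Also $X\ge a|Y|>0$, with $X_\tau=a|Y_\tau|$. For each $\lambda>0$,
$$
\psi(\lambda X_t,\lambda|Y_t|)=e^{-\lambda X_t-\lambda^2(1+t\wedge\tau)/2}-1+\lambda X_t
$$
is a martingale. Integrating in $\lambda$ gives $\mathbb E\,G(X_t,|Y_t|)=h(1)$. Since $G$ decreases in its second variable,
$$
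0<a^{-p}h(a)\,X^p\le G(X,|Y|)\le G(1,0)\,X^p .
$$
The lower bound shows that $\|X\|_p<\infty$. The upper bound and Doob's inequality then allow $t\to\infty$, which gives $h(a)\,\mathbb E|Y_\tau|^p=h(1)$. Consequently
$$
\|X\|_p=a\|Y\|_p,\qquad \|Y\|_p^p=h(1)/h(a).
$$
Letting $a\downarrow z=z_p$ proves sharpness. Both norms tend to infinity in this limit, so the pair $(X-1,Y-1)$ shows that the constant is also sharp among martingales starting at $0$.

This completes the proof of Theorems A and B. ∎
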